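\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\fm{\mathfrak m}
\newcommand\tfm{\widetilde{\mathfrak m}}
\newcommand\fC{\mathfrak C}
\newcommand\RR{\mathbf R}
\newcommand\II{\mathbf I}
\newcommand\BB{\mathbf B}
\newcommand\BC{\mathbf C}
\newcommand\BBB{\widetilde{\mathbf B}}
\newcommand\ER{\overline R}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\one{\boldsymbol 1}
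\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\NC{\mathcal N_{\mathbb C}}

\title[A short proof of the fluctuation theorem for balanced urns]
{A short proof of the fluctuation theorem for balanced urns with
infinitely many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05, 60F25, 60J80}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Janson, Mailler and Villemonais on
the convergence and the fluctuations of balanced measure-valued P\'olya
processes. It covers the small, critical and large cases, with the original
hypotheses and conclusions. It also shows that moments of order $q=2$ suffice
for the fluctuation theorem, a case that these authors left open.

The proof starts from a telescoping identity, which writes the urn as a sum
of nearly orthogonal innovations transported by the operators $t^{\RR}$,
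where $\RR$ is the mean replacement operator. The Gaussian limits are then
obtained by applying the law of large numbers to the characteristic function
of a single replacement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{P\'olya urns with finitely many colours}
In a P\'olya urn, balls are drawn one at a time, and the colour of each drawn
ball determines which balls are added. Suppose that there are finitely many
colours, and that the mean replacement matrix is irreducible, with dominant
eigenvalue~$1$. The proportions of the colours then have a deterministic
limit; see Athreya and Karlin~\cite{AK}. The second-order behaviour is decided
by the largest real part $\theta$ of the other eigenvalues. The error is
Gaussian and of order $n^{-1/2}$ when $\theta<1/2$, and Gaussian with a
logarithmic correction when $\theta=1/2$. When $\theta>1/2$, it is of order
$n^{\theta-1}$, up to logarithms, and is described by martingale limits.
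Proofs have been given by embedding in continuous time (Janson~\cite{J04}), by
discrete martingales (Bai and Hu~\cite{BH}) and by stochastic approximation
(Zhang~\cite{Z}).

\subsection{Measure-valued P\'olya processes}
Bandyopadhyay and Thacker~\cite{BT} and Mailler and Marckert~\cite{MM} let the
colours range over a general space, so that the content of the urn is a
measure. The resulting model is called a measure-valued P\'olya process
({\sc mvpp}). Janson~\cite{J19} treated random replacements, and Mailler and
Villemonais~\cite{MV} obtained almost sure convergence under a Lyapunov
condition.

Janson, Mailler and Villemonais~\cite{JMV} established the three regimes above
for balanced {\sc mvpp}s, together with a quantitative law of large numbers.
We know of no other proof of their results. Similar fluctuation theorems have
since been obtained for different models: by Bertoin~\cite{Be} for urns with
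innovations, and by Cloez and Zalduendo~\cite{CZ} and Dean and
Horton~\cite{DH} for non-local branching processes.

The proof in \cite{JMV} solves the recursion for the normalised urn exactly,
in terms of the operator products
$B_{k,n}=\prod_{j=k}^{n-1}(\II+\gamma_j(\RR-\II))$, where $\gamma_j\sim1/j$.
Much of the work there consists in estimating, inverting and expanding these
products by holomorphic functional calculus, and in checking the hypotheses of
the martingale central limit theorem.

\subsection{Our contribution}
We reprove both main theorems of \cite{JMV} in full, without using any result
from that paper. There are three simplifications.

First, \emph{the products $B_{k,n}$ are not needed}. If $\fm_n$ is the urn and
$s_n$ its mass, then
\begin{equation}\label{intro}
 \fm_n=\fm_1(s_n/s_1)^{\RR}+\sum_{k=2}^n\xi_k\,(s_n/s_k)^{\RR},
 \qquad \xi_k:=\fm_k-\fm_{k-1}(s_k/s_{k-1})^{\RR},
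\end{equation}
simply because the sum telescopes. By Taylor's formula, $\xi_k$ is a
martingale difference up to an error $O(1/k)$, and such errors are harmless
because $\sum k^{-2}<\infty$. The operators $t^\RR$ form a group, and are
explicit on generalised eigenspaces. The large case thus reduces to the
convergence of one series. This replaces the analysis in
\cite[Lemmas 3.3, 3.6 and 4.2--4.4]{JMV}.

Secondly, \emph{almost sure bounds follow directly from $L^2$ bounds}. We
insert the $L^2$ bound in the drift term of the Doob decomposition of
$\fm_nf$, and obtain the maximal inequality \eqref{max} in one line. This
replaces the argument on short time windows in
\cite[Lemmas 3.10 and 3.11]{JMV}.

Thirdly, \emph{there is no Lindeberg condition to verify}, and we use no
martingale central limit theorem. The conditional characteristic function of
the next replacement is the integral of a deterministic function against the
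normalised urn. The law of large numbers replaces the urn by its limit in this
integral, and what remains is the usual computation for independent summands.
As that computation needs only two moments, a short additional argument
settles the case $q=2$, which is posed as an open problem in
\cite[Remark 2.4]{JMV}.

Several ingredients are borrowed. The Lyapunov induction in Lemma~\ref{Lmom},
the truncation in \eqref{trunc} and the splitting of test functions by
spectral projections are taken from \cite{JMV}. Identity \eqref{intro} imitates the
martingales obtained by applying $\ee^{-t\RR}$ to a branching process in
continuous time \cite{J04,DH}. In finite dimension, kernels of the form
$(t/s)^{\RR}$ appear in the Gaussian approximations of Zhang and Hu~\cite{ZH}
and Zhang~\cite{Z}, and \cite{Z} expresses the variances by integrals like
those in \eqref{varlim}. Comparing characteristic functions one step at a time
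is a classical way of proving martingale central limit theorems; see
\cite[Section~35]{Bi}.

\subsection{Some notation and conventions}\label{Snot}
We write $\mu f=\int f\dd\mu$, and $|\mu|$ for the total variation measure of
$\mu$. For measurable $w\ge1$, let $B(w)$ be the Banach space of measurable
complex functions with $\norm f_{B(w)}:=\sup|f|/w<\infty$. A weight $W$ is
fixed in Section~\ref{Smodel}; we write $\norm\cdot$ for the norm of $B(W)$ and
for operator norms, and $\norm X_2:=(\E|X|^2)^{1/2}$. If $\mu$ is a linear
functional and $T$ an operator, $\mu T$ is the functional $f\mapsto\mu(Tf)$.
We set $\sup\emptyset=-\infty$.

Constants $C$ do not depend on the initial composition, the time indices or
the test functions. Constants $\fC$ may depend on the initial composition and
on the fixed test function $f$. We denote by $\NC(\chi,\sigma^2)$ the law of a
complex random variable $\zeta$ whose real and imaginary parts are centred and
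jointly Gaussian, with $\E\zeta^2=\chi$ and $\E|\zeta|^2=\sigma^2$.
Equivalently,
\begin{equation}\label{cf}
 \E\ee^{\ii\Re(z\zeta)}
 =\exp\bigl(-\tfrac14|z|^2\sigma^2-\tfrac14\Re(z^2\chi)\bigr),
 \qquad z\in\mathbb C.
\end{equation}

Let $T$ be a bounded operator on a complex Banach space, with spectrum
$\sigma(T)$. For $t>0$, put $t^T:=\ee^{(\log t)T}$, so that $(st)^T=s^Tt^T$.
We use three standard facts; see \cite[Chapter VII]{Co} for the last two.
Taylor's formula gives
\begin{equation}\label{taylor}
 \norm{(1+h)^T-\II-hT}\le Ch^2,\qquad 0\le h\le1.
\end{equation}
The spectral mapping theorem and the spectral radius formula for $\ee^T$ give
\begin{equation}\label{growth}
 \norm{t^T}\le Ct^\alpha\quad(t\ge1),
 \qquad\text{for each fixed }\alpha>\sup\Re\sigma(T).
\end{equation}
Finally, a partition of $\sigma(T)$ into finitely many closed sets $S$ splits
the space into a direct sum of closed invariant subspaces, on which $T$ has
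the respective spectra $S$. The associated projections are denoted by $\Pi_S$,
and $\Pi_\lambda:=\Pi_{\{\lambda\}}$.

\subsection{Plan of the paper}
Section~\ref{Smodel} contains the model and the statements. The law of large
numbers is proved in Section~\ref{Spf1} and the fluctuation theorem in
Section~\ref{Spf2}. Section~\ref{Spf3}, which is not needed for these two
proofs, treats $q=2$.

\section{Model and main results}\label{Smodel}

The setting is that of \cite{JMV}. Let $(E,\mathcal E)$ be a measurable space
of colours. For each $x\in E$, let $R_x$ be a random finite signed measure on
$E$, non-negative outside $\{x\}$, whose law depends measurably on $x$. The
{\sc mvpp} starts from a deterministic finite measure $\fm_0$ and evolves by
\[
 \fm_n=\fm_{n-1}+\rho_n,\qquad n\ge1.
\]
Here, given the past, a colour $Y_n$ is drawn from
$\tfm_{n-1}:=\fm_{n-1}/\fm_{n-1}(E)$, and, given the past and $Y_n=x$, the
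replacement $\rho_n$ has the law of $R_x$. The urn is assumed to be tenable:
almost surely, every $\fm_n$ is a non-zero positive measure. We take the
process as given (its construction is discussed in \cite[Appendix A]{JMV}),
and write $\E_n$ for conditional expectation given the first $n$ steps.

Fix a measurable $W:E\to[1,\infty)$ and $q>2$. Put $V:=W^q$ and
$\ER_x:=\E R_x$. The standing assumptions are the following.
\begin{itemize}
\item[(B)] $R_x(E)=1$ a.s., for each $x\in E$.
\item[(H)] $\fm_0V<\infty$, and there are $\vartheta\in(0,1)$ and
$C_1,C_2\ge0$ such that
\[
 \ER_xV\le\vartheta V(x)+C_1,\qquad
 \E\bigl[(|R_x|W)^q\bigr]\le C_2V(x),\qquad x\in E.
\]
\item[(N)] Some probability measure $\nu$ satisfies $\nu\ER=\nu$ and
$\nu V<\infty$.
\end{itemize}
By (B), the mass $s_n:=\fm_n(E)=\fm_0(E)+n$ is deterministic. By (H) and
Jensen's inequality,
\begin{equation}\label{second}
 \E\bigl[(|R_x|W)^2\bigr]\le c^2W(x)^2,\qquad c:=C_2^{1/q}.
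\end{equation}
Hence $\RR f(x):=\ER_xf$ defines an operator on $B(W)$ with $\norm\RR\le c$,
$\RR1=1$ and $\nu\RR=\nu$. Since the negative part of $\ER_x$ sits at $x$,
\eqref{second} also shows that
\begin{equation}\label{pos}
 \ER_x+c\,\delta_x\text{ is a positive measure.}
\end{equation}

\begin{definition}
A bounded operator $T$ is \emph{slqc} (simply logarithmically quasi-compact)
if $1$ is isolated in $\sigma(T)$, the projection $\Pi_1$ has rank one, and
all other points of $\sigma(T)$ have real part less than $1$.
\end{definition}

For a closed $\RR$-invariant subspace $D\subseteq B(W)$, let $\RR_D$ be the
restriction of $\RR$ to $D$, and put
\[
 \theta_D:=\sup\Re\bigl(\sigma(\RR_D)\setminus\{1\}\bigr),
 \qquad\theta:=\theta_{B(W)}.
\]
If $\RR_D$ is slqc, then $\sigma(\RR_D)\setminus\{1\}$ is compact, and so
$\theta_D<1$. Spectral projections below refer to $\RR_D$.

We begin with the law of large numbers.

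\begin{theorem}[{\cite[Theorem 2.10]{JMV}}]\label{T1}
Assume {\rm(B)}, {\rm(H)} and {\rm(N)}. Let $D\subseteq B(W)$ be a closed
invariant subspace containing $1$, with $\RR_D$ slqc.
\begin{enumerate}
\item[(i)] Let $0<\delta<1-\theta_D$. For all $f\in D$ and $n\ge1$,
\begin{equation}\label{t1a}
 \E|\tfm_nf-\nu f|^2\le
 C_\delta\,\tfm_0V\,(s_1/s_n)^{(2\delta)\wedge1}\norm f^2.
\end{equation}
If also $\delta<1/2$, then $n^\delta|\tfm_nf-\nu f|\to0$ a.s.
\item[(ii)] Suppose that $\RR$ is slqc on $B(W)$, and let
$0<\delta<1-\theta$. For all $h\in B(W^2)$ and $n\ge1$,
\begin{equation}\label{t1b}
 \E|\tfm_nh-\nu h|\le C_\delta\,\tfm_0V\,
 (s_1/s_n)^{((2\delta)\wedge1)\frac{q/2-1}{q-1}}\norm h_{B(W^2)}.
\end{equation}
\end{enumerate}
\end{theorem}

The limiting variances are expressed through the functions
\[
 \BBB(f,g)(x):=\E[R_xf\cdot R_xg],\qquad
 \BB(f):=\BBB(f,f),\qquad\BC(f):=\BBB(f,\bar f).
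\]
By \eqref{second},
\begin{equation}\label{bil}
 |\BBB(f,g)|\le c^2\norm f\norm g\,W^2.
\end{equation}
In the critical and large cases, one more hypothesis is made.
\begin{itemize}
\item[(P)] $\sigma(\RR_D)=\{1,\lambda_1,\dots,\lambda_p\}\cup\Delta$, where
$p\ge1$, the $\lambda_j$ are distinct and have real part $\theta_D$, and
$\sup\Re\Delta<\theta_D$. Moreover, there is an integer $\kappa\ge1$ such that
$(\RR-\lambda_j)^\kappa=0$ on $\Pi_{\lambda_j}D$ for every $j$.
\end{itemize}
Under (P), we take $\kappa$ minimal and define, for $f\in D$,
\begin{equation}\label{fj}
 f_j:=\frac{(\RR-\lambda_j)^{\kappa-1}\Pi_{\lambda_j}f}{(\kappa-1)!},
 \qquad\text{so that}\quad\RR f_j=\lambda_jf_j.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.13]{JMV}}]\label{T2}
Assume {\rm(B)}, {\rm(H)} and {\rm(N)}. Let $D\subseteq B(W)$ be a closed
invariant subspace containing $1$, with $\RR_D$ slqc, and let $f\in D$.
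\begin{enumerate}
\item[(1)] If $\theta_D<1/2$ and $\RR$ is slqc, then
$n^{1/2}(\tfm_nf-\nu f)\dto\NC(\chi,\sigma^2)$, where
\begin{equation}\label{var1}
 \chi=\int_0^\infty\nu\BB\bigl(\ee^{t\RR}(f-\nu f)\bigr)\ee^{-t}\dd t,\qquad
 \sigma^2=\int_0^\infty\nu\BC\bigl(\ee^{t\RR}(f-\nu f)\bigr)\ee^{-t}\dd t.
\end{equation}
Both converge absolutely as double integrals with respect to $\dd\nu\dd t$.

\item[(2)] If $\theta_D=1/2$, {\rm(P)} holds and $\RR$ is slqc, then
\[
 \frac{n^{1/2}}{(\log n)^{\kappa-1/2}}(\tfm_nf-\nu f)\dto\NC(\chi,\sigma^2),
\]
where
\begin{equation}\label{var2}
 \chi=\frac1{2\kappa-1}\sum_{j,l:\ \lambda_l=\bar\lambda_j}\nu\BBB(f_j,f_l),
 \qquad
 \sigma^2=\frac1{2\kappa-1}\sum_{j=1}^p\nu\BC(f_j).
\end{equation}

\item[(3)] If $\theta_D>1/2$ and {\rm(P)} holds, then there are complex random
variables $\Lambda_1,\dots,\Lambda_p\in L^2$ such that
\begin{equation}\label{large}
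 \frac{n^{1-\theta_D}}{(\log n)^{\kappa-1}}(\tfm_nf-\nu f)
 -\sum_{j=1}^pn^{\ii\Im\lambda_j}\Lambda_j\to0
 \qquad\text{a.s.\ and in }L^2,
\end{equation}
and
\begin{equation}\label{mean}
 \E\Lambda_j=\frac{\Gamma(s_0+1)}{\Gamma(s_0+\lambda_j)}\,\tfm_0f_j.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{JMV}, the sums in \eqref{var2} run only over those $j$ for which
$\RR-\lambda_j$ has nilpotency index exactly $\kappa$ on $\Pi_{\lambda_j}D$.
The formulas agree, since $f_j=0$ for the other $j$. As in \cite{JMV}, the
spaces $\Pi_{\lambda_j}D$ may have infinite dimension, and $D$ need not be
closed under conjugation.
\end{remark}

The last theorem answers the question in \cite[Remark 2.4]{JMV}.

\begin{theorem}\label{T3}
Theorems~\ref{T1} and~\ref{T2} remain true for $q=2$. The exponent in
\eqref{t1b} is then $0$, but if $\RR$ is slqc we still have
\begin{equation}\label{ulln}
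 \sup_{|h|\le W^2}\E|\tfm_nh-\nu h|\to0.
\end{equation}
\end{theorem}

\begin{example}
Let $R_x=\delta_X$, where $X$ has law $\nu$ whatever $x$ is, let $\fm_0$ be a
point mass, and take $W=1+|f|$. Then $\RR g=(\nu g)1$, and $\fm_nf-\fm_0f$ is a
sum of independent copies of $f(X)$. With $q=2$, Theorem~\ref{T2}(1) becomes
the classical central limit theorem under its usual hypothesis
$\nu|f|^2<\infty$.
\end{example}

\section{Proof of Theorem~\ref{T1}}\label{Spf1}

Put $v:=\tfm_0V\ge1$. Apart from its last two sentences, this section only
uses $q\ge2$.

\subsection{Preliminary results}
Let $\mu_n:=\E\tfm_n$, which is the law of $Y_{n+1}$, and let
\[
 d_k:=\rho_k-\tfm_{k-1}\RR,\qquad k\ge1.
\]

\begin{lemma}\label{Lmom}
We have $\norm{\tfm_nW}_2^2\le\mu_nV\le Cv$ for $n\ge0$. For $g\in B(W)$ and
$k\ge1$,
\begin{equation}\label{dk}
 \E_{k-1}d_kg=0,\qquad\norm{d_kg}_2\le C\sqrt v\,\norm g.
\end{equation}
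\end{lemma}

\begin{proof}
Let $A:=\max\{v,C_1/(1-\vartheta)\}\le Cv$. We show by induction that
$\mu_nV\le A$, which is clear for $n=0$. If it holds for $n$, then
$\rho_{n+1}$ is integrable by \eqref{second}, and
\begin{equation}\label{mu}
 s_{n+1}\mu_{n+1}=s_n\mu_n+\mu_n\ER.
\end{equation}
We may integrate $V$ here, since $|\ER_x|V\le\ER_xV+2cV(x)\le CV(x)$ by
\eqref{pos}. This gives
$s_{n+1}\mu_{n+1}V\le(s_n+\vartheta)A+C_1\le s_{n+1}A$, as required.
Next, $(\tfm_nW)^2\le\tfm_nV$ by Jensen's inequality. Finally,
$\E|\rho_kg|^2\le c^2\norm g^2\mu_{k-1}V$ by \eqref{second}, and
$\E_{k-1}\rho_kg=\tfm_{k-1}\RR g$.
\end{proof}

In particular, every $\fm_n$ is a.s.\ a bounded linear functional on $B(W)$.
Define the \emph{innovations}
\[
 \xi_1:=\fm_1,\qquad
 \xi_k:=\fm_k-\fm_{k-1}(s_k/s_{k-1})^\RR\quad(k\ge2).
\]
Then $\xi_ks_k^{-\RR}=\fm_ks_k^{-\RR}-\fm_{k-1}s_{k-1}^{-\RR}$ for $k\ge2$.
Summing over $k$ yields
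\begin{equation}\label{rep}
 \fm_ns_n^{-\RR}=\sum_{k=1}^n\xi_ks_k^{-\RR},
 \qquad\text{that is,}\qquad
 \fm_n=\sum_{k=1}^n\xi_k(s_n/s_k)^\RR.
\end{equation}

\begin{lemma}\label{Lxi}
For $g\in B(W)$,
\begin{equation}\label{xi}
 \norm{\xi_1g}_2\le Cs_1\sqrt v\,\norm g,\qquad
 \norm{\xi_kg-d_kg}_2\le C\sqrt v\,\norm g/k\quad(k\ge2).
\end{equation}
If $g_k\in B(W)$ are deterministic and $\sum_k\norm{g_k}^2<\infty$, then
$\sum_k\xi_kg_k$ converges a.s.\ and in $L^2$, and
\begin{equation}\label{series}
 \Bigl\lVert\sum_{k\ge2}\xi_kg_k\Bigr\rVert_2^2\le Cv\sum_{k\ge2}\norm{g_k}^2.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\xi_1$ is contained in Lemma~\ref{Lmom}. For $k\ge2$, put
$h:=1/s_{k-1}\le2/k$. Since $\fm_k=\fm_{k-1}(\II+h\RR)+d_k$, \eqref{taylor}
gives
\[
 |\xi_kg-d_kg|=\bigl|\fm_{k-1}\bigl(\II+h\RR-(1+h)^\RR\bigr)g\bigr|
 \le Ch\norm g\,\tfm_{k-1}W,
\]
and \eqref{xi} follows from Lemma~\ref{Lmom}.

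Now split $\xi_k=d_k+(\xi_k-d_k)$. By \eqref{dk}, the partial sums of
$\sum d_kg_k$ form an $L^2$-bounded martingale, which converges and obeys the
bound in \eqref{series}. By \eqref{xi} and the Cauchy--Schwarz inequality,
\[
 \sum_{k\ge2}\norm{(\xi_k-d_k)g_k}_2
 \le C\sqrt v\,\Bigl(\sum_{k\ge2}\norm{g_k}^2\Bigr)^{1/2},
\]
so the remaining series converges absolutely, a.s.\ and in $L^2$, and obeys
the same bound.
\end{proof}

\begin{lemma}\label{Lgrowth}
Let $F\subseteq B(W)$ be a closed invariant subspace, let $f\in F$, and let
$\beta>\sup\Re\sigma(\RR_F)$.
\begin{enumerate}
\item[(i)] If $\beta\ge1/2$, then
$\norm{\fm_nf}_2\le C\sqrt v\,s_1(s_n/s_1)^\beta\norm f$ for $n\ge1$.
\item[(ii)] If $\beta>1/2$, then $n^{-\beta}\fm_nf\to0$ a.s.\ and in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Choose $\alpha\in(0,\beta)$ with $\alpha>\sup\Re\sigma(\RR_F)$, and put
$x:=s_n/s_1$. By \eqref{rep}, Lemma~\ref{Lxi} and \eqref{growth},
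\[
 \norm{\fm_nf}_2^2\le
 Cv\norm f^2\Bigl(s_1^2x^{2\alpha}+\sum_{k=2}^n(s_n/s_k)^{2\alpha}\Bigr).
\]
Since $2\beta\ge1$ and $s_1\ge1$, the last sum is at most
\[
 \int_{s_1}^{s_n}(s_n/s)^{2\alpha}\dd s
 =s_n\int_1^xu^{2\alpha-2}\dd u
 \le s_nx^{2\beta-1}\int_1^\infty u^{2\alpha-2\beta-1}\dd u
 \le Cs_1^2x^{2\beta}.
\]

(ii): Choose $\alpha\in(1/2,\beta)$ with $\alpha>\sup\Re\sigma(\RR_F)$, and
write
\[
 \fm_nf=\fm_1f+\sum_{k=2}^nd_kf+\sum_{k=1}^{n-1}\frac{\fm_k\RR f}{s_k}.
\]
Apply Doob's inequality to the first sum. For the second, use the triangle
inequality and part (i), with exponent $\alpha$, for $\RR f\in F$. This gives
\begin{equation}\label{max}
 \Bigl\lVert\max_{1\le n\le N}|\fm_nf|\Bigr\rVert_2
 \le\fC\Bigl(N^{1/2}+\sum_{k=1}^{N-1}k^{\alpha-1}\Bigr)\le\fC N^\alpha.
\end{equation}
The variables $2^{-\beta j}\max_{1\le n\le2^j}|\fm_nf|$ therefore have summable
$L^2$ norms, and so tend to $0$ a.s.\ and in $L^2$. The claim follows by taking
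$2^{j-1}<n\le2^j$.
\end{proof}

\subsection{Proofs of Theorem~\ref{T1}(i) and (ii)}
Let $D_0\subseteq D$ be the kernel of $\Pi_1$, so that
$\sigma(\RR_{D_0})=\sigma(\RR_D)\setminus\{1\}$. The operator $\RR-\II$ maps
$D_0$ onto itself and $\nu(\RR-\II)=0$, so $\nu$ vanishes on $D_0$. The range
of $\Pi_1$ is one-dimensional and contains $1$, so $D=\mathbb C1\oplus D_0$.
Hence, for $f\in D$,
\begin{equation}\label{centre}
 f-\nu f\in D_0,\qquad\tfm_nf-\nu f=\fm_n(f-\nu f)/s_n.
\end{equation}
Part (i) is now Lemma~\ref{Lgrowth} with $F=D_0$ and
$\beta=(1-\delta)\vee\frac12$.

For (ii), let $|h|\le W^2$, $K\ge1$ and $r_n:=(s_1/s_n)^{\delta\wedge(1/2)}$.
Since $\norm{h\one_{W\le K}}\le K$, part (i) with $D=B(W)$ gives
\begin{equation}\label{trunc}
 \E|\tfm_nh-\nu h|\le C\sqrt v\,Kr_n+(\mu_n+\nu)(W^2\one_{W>K}).
\end{equation}
The last term is at most $K^{2-q}(\mu_n+\nu)V\le CvK^{2-q}$. The choice
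$K=r_n^{-1/(q-1)}$ yields \eqref{t1b}, and hence \eqref{ulln} when $q>2$.
\qed

\section{Proof of Theorem~\ref{T2}}\label{Spf2}

Subtracting a constant from $f$ changes neither $\tfm_nf-\nu f$ nor the
functions $f_j$. By \eqref{centre}, we may thus assume that $f\in D_0$ and
$\nu f=0$. Since $s_n\sim n$, we may also replace $\tfm_nf-\nu f$ by $\fm_nf/n$.

\subsection{Proofs of Theorem~\ref{T2}(1) and (2)}
Here $\RR$ is slqc on $B(W)$. By \eqref{t1a} and \eqref{ulln}, the numbers
\[
 \eps_k:=\sup_{|g|\le W}\E|\tfm_{k-1}g-\nu g|^2
 +\sup_{|h|\le W^2}\E|\tfm_{k-1}h-\nu h|,\qquad k\ge1,
\]
which are finite by Lemma~\ref{Lmom}, tend to $0$. Define
\begin{equation}\label{Q}
 Q(g):=\int_E\E\bigl[(\Re R_xg)^2\bigr]\dd\nu(x)
 =\tfrac12\nu\BC(g)+\tfrac12\Re\nu\BB(g).
\end{equation}
By \eqref{bil}, we have $0\le Q(g)\le C\norm g^2$ and
\begin{equation}\label{Qlip}
 |Q(g)-Q(g')|\le C\norm{g-g'}\bigl(\norm g+\norm{g'}\bigr).
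\end{equation}
We first consider a single step of the urn.

\begin{lemma}\label{Lstep}
There is a function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that for
all $k\ge1$ and all $g\in B(W)$ with $\nu g=0$,
\begin{equation}\label{step}
 \E\bigl|\E_{k-1}\ee^{\ii\Re d_kg}-\ee^{-Q(g)/2}\bigr|
 \le\bigl(C\eps_k+\omega(\norm g)\bigr)\norm g^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_g(x):=\E[\ee^{\ii\Re R_xg}-1-\ii\Re R_xg]$ and $Z_x:=|R_x|W$. Taylor's
formula and \eqref{second} give $|h_g|\le c^2\norm g^2W^2$ and
\[
 \bigl|h_g(x)+\tfrac12\E[(\Re R_xg)^2]\bigr|
 \le\norm g^2\,\E\min\bigl\{Z_x^2,\norm gZ_x^3\bigr\}.
\]
The last expectation is at most $c^2W(x)^2$, and for each $x$ it tends to $0$
as $\norm g\to0$. Since $\nu W^2<\infty$, dominated convergence shows that
\begin{equation}\label{nuh}
 \nu h_g+\tfrac12Q(g)=o(\norm g^2)\qquad\text{as }\norm g\to0.
\end{equation}

Put $y:=\Re\tfm_{k-1}\RR g$ and $w:=\ii y-Q(g)/2$. By the definition of the
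urn,
\[
 \ee^{\ii y}\,\E_{k-1}\ee^{\ii\Re d_kg}
 =\E_{k-1}\ee^{\ii\Re\rho_kg}=1+\ii y+\tfm_{k-1}h_g.
\]
Subtract $\ee^w$. As $\Re w\le0$, we have $|\ee^w-1-w|\le|w|^2$, and thus
\[
 \bigl|\E_{k-1}\ee^{\ii\Re d_kg}-\ee^{-Q(g)/2}\bigr|
 \le|\tfm_{k-1}h_g-\nu h_g|+y^2+\bigl|\nu h_g+\tfrac12Q(g)\bigr|+Q(g)^2.
\]
The first two terms on the right have expectation at most $C\eps_k\norm g^2$;
for $y^2$, this uses $\nu\RR g=\nu g=0$. The other two are deterministic, do
not depend on $k$, and are $o(\norm g^2)$ by \eqref{nuh} and the bound on $Q$.
\end{proof}

The next lemma covers both Gaussian cases. Put
$T_n:=\log(s_n/s_1)\sim\log n$.

\begin{lemma}\label{Lclt}
Let $f\in B(W)$ with $\nu f=0$, and let $a_n>0$. Suppose that the functions
$g_k=g_{n,k}:=a_n^{-1}(s_n/s_k)^\RR f$ satisfy, as $n\to\infty$,
\begin{equation}\label{feller}
 \sum_{k=1}^n\norm{g_k}^2=O(1),\qquad\max_{1\le k\le n}\norm{g_k}\to0,
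\end{equation}
and that
\begin{equation}\label{varlim}
 \frac n{a_n^2}\int_0^{T_n}\nu\BB(\ee^{t\RR}f)\ee^{-t}\dd t\to\chi,\qquad
 \frac n{a_n^2}\int_0^{T_n}\nu\BC(\ee^{t\RR}f)\ee^{-t}\dd t\to\sigma^2.
\end{equation}
Then $\fm_nf/a_n\dto\NC(\chi,\sigma^2)$.
\end{lemma}

\begin{proof}
It follows from \eqref{feller} that
\begin{equation}\label{small}
 \sum_{k=1}^n\eps_k\norm{g_k}^2\to0,\qquad\sum_{k=1}^n\norm{g_k}/k\to0.
\end{equation}
Indeed, for fixed $K$, the terms with $k\le K$ tend to $0$. The other terms
contribute $O(\sup_{k>K}\eps_k)$ to the first sum and, by the Cauchy--Schwarz
inequality, $O(K^{-1/2})$ to the second.

By \eqref{rep}, \eqref{dk}, \eqref{xi} and \eqref{small},
\begin{equation}\label{c1}
 \Bigl\lVert\fm_nf/a_n-\sum_{k=1}^nd_kg_k\Bigr\rVert_2
 \le\fC\sum_{k=1}^n\norm{g_k}/k\to0.
\end{equation}

Let $\varphi_k:=\E\exp(\ii\Re\sum_{j\le k}d_jg_j)$, with $\varphi_0=1$.
Conditioning on the first $k-1$ steps shows that
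$|\varphi_k-\ee^{-Q(g_k)/2}\varphi_{k-1}|$ is at most the left-hand side of
\eqref{step} for $g=g_k$. Also, $\nu g_k=0$ because $\nu\RR=\nu$. Since
$\ee^{-Q(g_k)/2}\le1$, these errors add up to
\begin{equation}\label{c2}
 \Bigl|\varphi_n-\exp\Bigl(-\frac12\sum_{k=1}^nQ(g_k)\Bigr)\Bigr|
 \le\sum_{k=1}^n\bigl(C\eps_k+\omega(\norm{g_k})\bigr)\norm{g_k}^2\to0.
\end{equation}

For $k\ge2$ and $s\in[s_{k-1},s_k]$, the function
$a_n^{-1}(s_n/s)^\RR f=(s_k/s)^\RR g_k$ is within $C\norm{g_k}/k$ of $g_k$, by
\eqref{taylor}. Hence \eqref{Qlip}, \eqref{small} and the substitution
$s=s_n\ee^{-t}$ give
\begin{equation}\label{c3}
 \sum_{k=1}^nQ(g_k)
 =\frac1{a_n^2}\int_{s_1}^{s_n}Q\bigl((s_n/s)^\RR f\bigr)\dd s+o(1)
 =\frac{s_n}{a_n^2}\int_0^{T_n}Q(\ee^{t\RR}f)\ee^{-t}\dd t+o(1).
\end{equation}
By \eqref{Q} and \eqref{varlim}, this tends to $(\sigma^2+\Re\chi)/2$. Together,
\eqref{c1}--\eqref{c3} show that
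\[
 \E\ee^{\ii\Re\fm_nf/a_n}\to\ee^{-(\sigma^2+\Re\chi)/4}.
\]
For $z\in\mathbb C$, the function $zf$ satisfies the hypotheses with $z^2\chi$
and $|z|^2\sigma^2$ in place of $\chi$ and $\sigma^2$. So the characteristic
function of $\fm_nf/a_n$ converges to \eqref{cf}, and L\'evy's continuity
theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(1)]
Take $\alpha\in(\theta_D\vee0,1/2)$. By \eqref{growth} on $D_0$, we have
$\norm{\ee^{t\RR}f}\le\fC\ee^{\alpha t}$ for $t\ge0$. By \eqref{bil}, the
integrands in \eqref{var1} are thus bounded by $\fC W(x)^2\ee^{(2\alpha-1)t}$.
This proves absolute convergence, and \eqref{varlim} with $a_n=n^{1/2}$. Since
$s_n/s_k\le n/k$, we also have $\norm{g_k}^2\le\fC n^{2\alpha-1}k^{-2\alpha}$,
which gives \eqref{feller}. Lemma~\ref{Lclt} applies.
\end{proof}

Under (P), the exponential series terminates on each generalised eigenspace:
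\begin{equation}\label{nil}
 s^\RR g=s^{\lambda_j}\sum_{l=0}^{\kappa-1}
 \frac{(\log s)^l}{l!}(\RR-\lambda_j)^lg,
 \qquad g\in\Pi_{\lambda_j}D,\ s>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}(2)]
Write $f=\sum_j\Pi_{\lambda_j}f+\Pi_\Delta f$. By \eqref{nil}, and by
\eqref{growth} on $\Pi_\Delta D$,
\begin{equation}\label{expand}
 \ee^{-t/2}\ee^{t\RR}f
 =t^{\kappa-1}\sum_{j=1}^p\ee^{\ii t\Im\lambda_j}f_j+o(t^{\kappa-1})
 \qquad\text{in $B(W)$, as }t\to\infty.
\end{equation}
Take $a_n^2=n(\log n)^{2\kappa-1}$ for $n\ge2$. Then \eqref{expand} gives
$\norm{g_k}^2\le\fC/(k\log n)$, and \eqref{feller} follows. By \eqref{bil}, it
also gives
\begin{align*}
 \nu\BB(\ee^{t\RR}f)\ee^{-t}
 &=t^{2\kappa-2}\sum_{j,l}\ee^{\ii t\Im(\lambda_j+\lambda_l)}
 \nu\BBB(f_j,f_l)+o(t^{2\kappa-2}),\\
 \nu\BC(\ee^{t\RR}f)\ee^{-t}
 &=t^{2\kappa-2}\sum_{j,l}\ee^{\ii t\Im(\lambda_j-\lambda_l)}
 \nu\BBB(f_j,\bar f_l)+o(t^{2\kappa-2}).
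\end{align*}
For real $b$, the Riemann--Lebesgue lemma shows that, as $T\to\infty$,
\[
 T^{1-2\kappa}\int_0^Tt^{2\kappa-2}\ee^{\ii bt}\dd t
 =\int_0^1u^{2\kappa-2}\ee^{\ii bTu}\dd u\to\frac{\one_{b=0}}{2\kappa-1}.
\]
Thus \eqref{varlim} holds with the values \eqref{var2}, and Lemma~\ref{Lclt}
applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(3)}
Let $g\in\Pi_{\lambda_j}D$. By \eqref{nil} with $s=1/s_k$, we have
$\norm{s_k^{-\RR}g}=O\bigl(k^{-\theta_D}(\log k)^{\kappa-1}\bigr)$, which is
square summable since $\theta_D>1/2$. By \eqref{rep} and Lemma~\ref{Lxi},
\[
 \fm_ns_n^{-\RR}g\to L(g):=\sum_{k=1}^\infty\xi_ks_k^{-\RR}g
 \qquad\text{a.s.\ and in }L^2.
\]
Using \eqref{nil} again, now with $s=s_n$,
\[
 \fm_n\Pi_{\lambda_j}f
 =s_n^{\lambda_j}\sum_{l=0}^{\kappa-1}\frac{(\log s_n)^l}{l!}\,
 \fm_ns_n^{-\RR}(\RR-\lambda_j)^l\Pi_{\lambda_j}f.
\]
After division by $n^{\lambda_j}(\log n)^{\kappa-1}$, only the term
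$l=\kappa-1$ survives, and
\[
 \frac{\fm_n\Pi_{\lambda_j}f}{n^{\lambda_j}(\log n)^{\kappa-1}}
 \to\Lambda_j:=L(f_j)\qquad\text{a.s.\ and in }L^2.
\]
Moreover, $n^{-\theta_D}\fm_n\Pi_\Delta f\to0$ a.s.\ and in $L^2$, by
Lemma~\ref{Lgrowth}(ii) with $F=\Pi_\Delta D$. Adding these contributions
proves \eqref{large}.

Finally, $\RR f_j=\lambda_jf_j$ by \eqref{fj}. Hence $\Lambda_j$ is the $L^2$
limit of $s_n^{-\lambda_j}\fm_nf_j$, and
\[
 \E\fm_nf_j=\fm_0f_j\prod_{k=0}^{n-1}\Bigl(1+\frac{\lambda_j}{s_k}\Bigr)
 =\tfm_0f_j\,\frac{\Gamma(s_0+1)}{\Gamma(s_0+\lambda_j)}\,
 \frac{\Gamma(s_n+\lambda_j)}{\Gamma(s_n)}.
\]
Since $\Gamma(s+\lambda_j)/\Gamma(s)\sim s^{\lambda_j}$ as $s\to\infty$, we
obtain \eqref{mean}.
\qed

\section{Proof of Theorem~\ref{T3}}\label{Spf3}

The strict inequality $q>2$ was used only to deduce \eqref{ulln} from
\eqref{t1b}. It therefore suffices to prove \eqref{ulln} when $V=W^2$ and $\RR$
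is slqc. We use the Lyapunov condition to pass from convergence in total
variation to convergence in a weighted norm, as is customary for Markov chains
(compare \cite{HM}).

Let $\pi_n:=\mu_n-\nu$ and $u_n:=|\pi_n|V$, which is finite by
Lemma~\ref{Lmom} and (N). By \eqref{t1a} with $D=B(W)$,
\[
 |\pi_n|(E)=\sup_{|g|\le1}|\E\tfm_ng-\nu g|\to0.
\]
By \eqref{mu} and (N), we have $s_{n+1}\pi_{n+1}=s_n\pi_n+\pi_n\ER$. Once
$s_n\ge c$, the kernel $s_n\delta_x+\ER_x$ is positive by \eqref{pos}, so
$s_{n+1}|\pi_{n+1}|\le s_n|\pi_n|+|\pi_n|\ER$. Integrating $V$ and using (H),
we get
\[
 s_{n+1}u_{n+1}\le(s_n+\vartheta)u_n+C_1|\pi_n|(E).
\]
Let $\eta>0$. For large $n$, the last term is at most $(1-\vartheta)\eta$, and
then
\[
 u_{n+1}-\eta\le\Bigl(1-\frac{1-\vartheta}{s_{n+1}}\Bigr)(u_n-\eta).
\]
Since $\sum1/s_n=\infty$, this forces $\limsup u_n\le\eta$. Hence $u_n\to0$.

The last term in \eqref{trunc} is at most $u_n+2\nu(V\one_{W>K})$. Letting
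first $n\to\infty$ and then $K\to\infty$ in \eqref{trunc} proves \eqref{ulln}.
\qed

\end{document}
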